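\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\graph}{graph}
\newcommand{\om}{\omega}
\newcommand{\su}{\subset}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\Pz}{\mathbf{\Pi}^0}
\newcommand{\Sz}{\mathbf{\Sigma}^0}

\begin{document}

\title{Mycielski's problem for non-archimedean Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mycielski asked whether every Haar null subset of a Polish group has a $G_\delta$ Haar null hull. Elekes and Vidny\'anszky refuted this in the non-locally compact groups with a two-sided invariant metric, and asked what happens without such a metric. We settle the problem for all closed subgroups of $S_\infty$, that is, for all automorphism groups of countable structures: such hulls always exist if and only if the group is locally compact. In the non-locally compact case no class of the Borel hierarchy provides hulls, the additivity of the Haar null ideal is $\om_1$, and Fremlin's Problem GP has a negative answer.

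The main step is to move all compact sets simultaneously, by two-sided translations, so that every transversal of the translates is a Sidon set. The results pass from quotients of open subgroups to the whole group, and they have Haar meager counterparts. We also answer the corresponding question for Aronszajn null sets.
\end{abstract}

\section{Introduction}

In what follows $G$ is a Polish group, written multiplicatively. It is \emph{non-archimedean} if its open subgroups form a neighbourhood base at the identity. Up to isomorphism these are exactly the closed subgroups of the group $S_\infty$ of permutations of $\om$ \cite[1.5.1]{BK}. Typical examples are $S_\infty$, the automorphism groups of $(\mathbb Q,<)$ and of the random graph, and the homeomorphism group of the Cantor set. None of these four admits a two-sided invariant metric.

The following substitute for Haar measure zero goes back to Christensen \cite{Chr}. The two-sided form is the one used by Mycielski \cite{Myc}; see \cite{EN} for a survey.

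\begin{definition}
A set $X\su G$ is \emph{Haar null} if for some Borel set $B\supset X$ and some Borel probability measure $\mu$, called a \emph{witness}, we have $\mu(uBv)=0$ for all $u,v\in G$. Allowing $B$ to be universally measurable gives the \emph{generalised Haar null} sets.
\end{definition}

In a locally compact group both notions mean Haar measure zero, so the next two questions have positive answers there.

\begin{question}[Mycielski \cite{Myc}]
Is every Haar null set contained in a $G_\delta$ Haar null set?
\end{question}

\begin{question}[Fremlin, Problem GP \cite{Fre}]
Is every generalised Haar null set Haar null?
\end{question}

Elekes and Vidny\'anszky \cite{EV} answered both in the negative for non-locally compact groups with a two-sided invariant metric. For the second question Dougherty \cite{Dou} had done so earlier under the Continuum Hypothesis. Later Nagy \cite{Nagy} found examples of low complexity in $\mathbb Z^\om$, and Banakh \cite{Ban} constructed a particular metabelian group with an $F_\sigma$ example. Question 5.4 of \cite{EV} asks whether the invariant metric can be dispensed with. Our main result does this for every non-archimedean group.

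\begin{theorem}\label{main}
For a closed subgroup $G$ of $S_\infty$ the following are equivalent.
\begin{enumerate}
\item $G$ is locally compact.
\item Every Haar null set has a $G_\delta$ Haar null hull.
\item For some $\xi<\om_1$, every Haar null set has a $\Pz_\xi$ Haar null hull.
\item Every coanalytic generalised Haar null set is Haar null.
\end{enumerate}
\end{theorem}

We prove a more general statement, which also contains the theorems of \cite{EV} and their category versions due to Dole\v zal and Vlas\'ak \cite{DV}. A set is \emph{Haar meager} \cite{Dar,DV} if it lies in a Borel set $B$ for which some continuous $w\colon 2^\om\to G$ makes every $w^{-1}(uBv)$ meager.

\begin{theorem}\label{general}
Suppose that an open subgroup of $G$ has a continuous homomorphism onto a non-locally compact Polish group which is non-archimedean or has a two-sided invariant metric. Let $1\le\xi<\om_1$. Then $G$ contains
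\begin{enumerate}
\item a Borel Haar null set with no $\Pz_\xi$ Haar null hull,
\item a coanalytic generalised Haar null set that is not Haar null,
\item a Borel Haar meager set with no $\Sz_\xi$ Haar meager hull.
\end{enumerate}
\end{theorem}

Taking the union of one example for each $\xi$, we get the following. In the abelian case this deduction is credited in \cite{EV} to G\l\k{a}b.

\begin{corollary}
In such a group the Haar null ideal and the Haar meager ideal both have additivity $\om_1$.
\end{corollary}

We do not settle the problem for arbitrary Polish groups. Section \ref{questions} explains what is missing.

Here is the idea. In \cite{EV}, following Solecki \cite{Sol}, the compact sets are translated so far apart that each translate of a fixed Cantor set meets at most one of them. One point is then picked from each by a diagonal argument. We keep the diagonal argument. The separation is of little use without an invariant metric, since a two-sided translation conjugates differences, and conjugation may distort distances arbitrarily. What it does preserve is the equation $e_1^{-1}e_2=e_4^{-1}e_3$, and a definable set with no non-trivial solution of this equation is Haar null. So our task is to rule out solutions whose four terms come from four unrelated compact sets. We do this by translating on the left and on the right alternately. A solution would produce a $4$-cycle of values of the permutations $e_i$, and we arrange that the edge of the cycle which is decided last fails to close it.

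Question 5.8 of \cite{EV} asks what remains true for Aronszajn null sets. A much simpler use of the same scheme answers it.

\begin{theorem}\label{aron}
Let $X$ be an infinite-dimensional separable Banach space and $1\le\xi<\om_1$. There is a Borel set in $X$ that meets every line in at most two points, hence is Aronszajn null, but has no $\Pz_\xi$ Aronszajn null hull. There is also a coanalytic set that meets every line in at most two points and has no Borel Aronszajn null hull.
\end{theorem}

\section{Notation and basic facts}

Our reference for descriptive set theory is \cite{Kec}. For a Polish space $Z$, let $\K(Z)$ be the space of its non-empty compact subsets. Let $\Pc(Z)$ be the set of compactly supported Borel probability measures on $Z$. This is a Borel set of measures, and $\supp\colon\Pc(Z)\to\K(Z)$ is a Borel map. Subscripts denote sections of sets and functions.

The pair $(\Gamma,\Lambda)$ always stands either for $(\mathbf\Delta^1_1,\Pz_\xi)$ with $1\le\xi<\om_1$, or for $(\mathbf\Pi^1_1,\mathbf\Delta^1_1)$. We use two standard facts. If a Borel map is injective on a Borel set $D$, then it sends $\Gamma$ subsets of $D$ to $\Gamma$ sets. If $\Psi$ is a Borel map between separable metrizable spaces, then for each $\xi<\om_1$ there is $\xi'<\om_1$ such that $\Psi^{-1}$ sends $\Pz_\xi$ sets to $\Pz_{\xi'}$ sets.

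The diagonal argument mentioned above is the following theorem.

\begin{theorem}[{\cite[Theorem 3.1]{EV}}]\label{thick}
Let $Z$ be a Polish space. There is a partial function $\varphi\colon\Pc(Z)\times2^\om\to Z$ with graph in $\Gamma$ such that for every $\mu\in\Pc(Z)$:
\begin{enumerate}
\item the values of $\varphi_\mu$ lie in $\supp\mu$;
\item if $\graph(\varphi_\mu)\su S\in\Lambda(2^\om\times Z)$, then $\mu(S_x)>0$ for some $x\in2^\om$.
\end{enumerate}
\end{theorem}

In \cite{EV} this is stated for abelian Polish groups. The general case follows by embedding $Z$ in $\mathbb R^\om$ and restricting to the measures supported in $Z$. We also need its category version.

\begin{theorem}[{\cite[Section 3]{DV}}]\label{thickcat}
Let $Z$ be a Polish group and $1\le\xi<\om_1$. There is a partial function $\varphi\colon C(2^\om,Z)\times2^\om\to Z$ with Borel graph such that for every $w\in C(2^\om,Z)$:
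\begin{enumerate}
\item the values of $\varphi_w$ lie in $w(2^\om)$;
\item if $\graph(\varphi_w)\su S\in\Sz_\xi(2^\om\times Z)$, then $w^{-1}(S_x)$ is non-meager for some $x$.
\end{enumerate}
\end{theorem}

Finally, we recall Neumann's separation lemma.

\begin{lemma}[\cite{Neu}]\label{neumann}
Let a group $A$ act on a set, and let $P$ and $P'$ be finite subsets. If every point of $P$ has an infinite orbit, then $\alpha P\cap P'=\emptyset$ for some $\alpha\in A$.
\end{lemma}

\section{The proofs}

\subsection{Sidon sets are small}

Call $E\su G$ a \emph{Sidon set} if $e_1^{-1}e_2\ne e_4^{-1}e_3$ whenever $e_1,e_2,e_3,e_4\in E$ are distinct. If $E$ is Sidon, then so is every $uEv$. The next lemma is the familiar observation that a large subset of a product contains the corners of a rectangle.

\begin{lemma}\label{sidon}
Let $G$ be uncountable and let $E\su G$ be a coanalytic Sidon set. Then $E$ is generalised Haar null. If $E$ is Borel, then it is Haar null and Haar meager.
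\end{lemma}

\begin{proof}
Fix a Cantor set $C\su G$ and a continuous probability measure $\nu$ on $C$. For $u,v\in G$ put
\[
M=\{(a,b)\in C\times C: ab\in uEv\}.
\]
It suffices to show that $M$ is $\nu\times\nu$-null and meager. Indeed, the witnesses are then $\nu*\nu$ and the multiplication map $C\times C\to G$.

Let $a\ne a'$, and let $b\ne b'$ belong to $M_a\cap M_{a'}$. The points
\[
e_1=ab,\qquad e_2=ab',\qquad e_3=a'b',\qquad e_4=a'b
\]
lie in $uEv$ and satisfy $e_1^{-1}e_2=e_4^{-1}e_3$. Hence they are not distinct, which forces $b'=a'^{-1}ab$ or $b'=a^{-1}a'b$. Thus $|M_a\cap M_{a'}|\le3$.

The sections $M_a$ are measurable and have the Baire property. Since their pairwise intersections are finite, only countably many of them have positive measure or are non-meager. Now apply the theorems of Fubini and Kuratowski--Ulam.
\end{proof}

\subsection{Translating the compact sets into general position}

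\begin{definition}\label{def}
A Polish group $G$ \emph{admits Sidon translations} if there are Borel maps $g,h\colon\K(G)\times2^\om\to G$ with the following property. Whenever $y_1,\dots,y_4\in2^\om$ are distinct, $K_1,\dots,K_4\in\K(G)$, and
\[
e_i\in g(K_i,y_i)\,K_i\,h(K_i,y_i)\qquad(i=1,\dots,4),
\]
we have $e_1\ne e_2$ and $e_1^{-1}e_2\ne e_4^{-1}e_3$.
\end{definition}

Such a group is clearly uncountable. The following is the heart of the paper.

\begin{theorem}\label{translate}
Every non-locally compact closed subgroup $G$ of $S_\infty$ admits Sidon translations.
\end{theorem}

\begin{proof}
For finite $Y\su\om$ let $G_{(Y)}$ be the pointwise stabiliser of $Y$, an open subgroup of $G$. Every open subgroup of $G$ has an infinite orbit on $\om$, since a closed permutation group with finite orbits is compact.

For open subgroups $A,B\le G$ and a finite set $F\su G$, define
\[
R(A,F,B)=\{(a,b)\in\om^2: b\in AFBa,\ \text{and the orbits } Ba \text{ and } Ab \text{ are finite}\}.
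\]
Think of a permutation $e$ about which we only know that $e\in AFB$. The pairs $(a,ea)$ lying in $R(A,F,B)$ are the part of its graph that has already been narrowed down to finitely many possibilities, in the following sense.

\begin{claim}\label{locfin}
All horizontal and vertical sections of $R(A,F,B)$ are finite.
\end{claim}

\begin{proof}
Fix $a$. If some $(a,b)$ is in the relation, then $FBa$ is finite, and each such $b$ lies in a finite $A$-orbit that meets $FBa$. This leaves finitely many $b$. The other direction is symmetric, since $b\in AFBa$ means $a\in BF^{-1}Ab$.
\end{proof}

\medskip\noindent\emph{The tree.}
Fix a countable dense subset of $G$, and list its non-empty finite subsets in a sequence $\mathcal Q$. Let $T$ be the tree of finite sequences of pairs $(Q,i)\in\mathcal Q\times\{0,1\}$. Fix an ordering $\prec$ of $T$ of type $\om$ in which every node comes after its proper initial segments.

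By recursion on $\prec$ we assign to each $\tau\in T$
\begin{itemize}
\item elements $g_\tau,h_\tau\in G$,
\item open subgroups $A_\tau,B_\tau$ and a finite set $F_\tau\su G$,
\item a point $z_\tau\in\om$ such that $B_\tau z_\tau$ is infinite.
\end{itemize}
The point $z_\tau$ is chosen arbitrarily once $B_\tau$ is known. Write $R_\tau=R(A_\tau,F_\tau,B_\tau)$.

At the root put $g_\emptyset=h_\emptyset=1$, $A_\emptyset=B_\emptyset=G$ and $F_\emptyset=\{1\}$.

Now let $\tau=\sigma^\frown(Q,i)$, and suppose that all nodes $\rho\prec\tau$ have been treated. Consider the undirected graph on $\om$ whose edges are the pairs in $\bigcup_{\rho\prec\tau}R_\rho$. By Claim \ref{locfin} it is locally finite. Hence the set
\[
Y_\tau=\{p\in\om: p \text{ is at distance at most } 3 \text{ from some } z_\rho \text{ with } \rho\prec\tau\}
\]
is finite. Put $I_\tau=\{0,\dots,|\tau|\}$.

If $|\sigma|$ is even, we make a \emph{left move}. Choose $\alpha\in A_\sigma$ such that
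\begin{equation}\label{left}
\alpha^{-1}b\notin QB_\sigma a\quad\text{for all } a,b\in Y_\tau \text{ with } B_\sigma a \text{ finite and } A_\sigma b \text{ infinite}.
\end{equation}
This is possible by Lemma \ref{neumann}: finitely many points with infinite $A_\sigma$-orbits have to be moved off a finite set. Put
\[
g_\tau=\alpha g_\sigma,\quad h_\tau=h_\sigma,\quad F_\tau=\alpha Q,\quad
A_\tau=A_\sigma\cap G_{(Y_\tau\cup I_\tau\cup g_\tau I_\tau)},\quad B_\tau=B_\sigma .
\]

If $|\sigma|$ is odd, we make a \emph{right move}. Again by Lemma \ref{neumann}, choose $\beta\in B_\sigma$ such that
\begin{equation}\label{right}
\beta a\notin Q^{-1}A_\sigma b\quad\text{for all } a,b\in Y_\tau \text{ with } B_\sigma a \text{ infinite and } A_\sigma b \text{ finite}.
\end{equation}
Put
\[
g_\tau=g_\sigma,\quad h_\tau=h_\sigma\beta,\quad F_\tau=Q\beta,\quad
A_\tau=A_\sigma,\quad B_\tau=B_\sigma\cap G_{(Y_\tau\cup I_\tau\cup h_\tau^{-1}I_\tau)} .
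\]
This completes the recursion. Note that it does not refer to any compact set.

\medskip\noindent\emph{The translations.}
A pair $(K,y)\in\K(G)\times2^\om$ determines a branch of $T$ as follows. Given its node $\sigma$ of length $k$, the next node is $\sigma^\frown(Q,y(k))$, where $Q$ is the first member of $\mathcal Q$ such that
\begin{equation}\label{cover}
g_\sigma Kh_\sigma\su QB_\sigma\ \text{ if $k$ is even},\qquad
g_\sigma Kh_\sigma\su A_\sigma Q\ \text{ if $k$ is odd}.
\end{equation}
Such a $Q$ exists by compactness. The inclusions in \eqref{cover} are open conditions on $K$, so the $k$th node is a Borel function of $(K,y)$. Different values of $y$ give different branches.

The groups $A_\tau$ and $B_\tau$ decrease along a branch. If $\tau'$ extends $\tau$, then $g_{\tau'}\in A_\tau g_\tau$ and $h_{\tau'}\in h_\tau B_\tau$. After a left move to $\tau$, the group $A_\tau$ fixes $I_\tau$ and $g_\tau I_\tau$ pointwise. Hence $g_{\tau'}$ agrees with $g_\tau$ on $I_\tau$, and so do their inverses. The right moves have the same effect on the elements $h_\tau$. Therefore $g_\tau$ and $h_\tau$ converge along the branch in $S_\infty$, and the limits lie in the closed subgroup $G$. Call them $g(K,y)$ and $h(K,y)$. These are Borel functions of $(K,y)$.

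\begin{claim}\label{box}
If $\tau$ is on the branch of $(K,y)$, then $g(K,y)\,K\,h(K,y)\su A_\tau F_\tau B_\tau$.
\end{claim}

\begin{proof}
This is trivial at the root. Otherwise \eqref{cover} gives $g_\tau Kh_\tau\su F_\tau B_\tau$ after a left move, and $g_\tau Kh_\tau\su A_\tau F_\tau$ after a right move. Since open subgroups are closed, $g(K,y)\in A_\tau g_\tau$ and $h(K,y)\in h_\tau B_\tau$.
\end{proof}

Fix $e\in g(K,y)Kh(K,y)$ and $a\in\om$, and let $b=ea$. By Claim \ref{box}, for $\tau$ on the branch we have $(a,b)\in R_\tau$ exactly when $B_\tau a$ and $A_\tau b$ are both finite. This is the case for all long enough $\tau$. We say that the edge $(a,b)$ of $e$ \emph{settles} at the first such node.

\begin{claim}\label{settle}
If the edge $(a,b)$ of $e$ settles at $\tau\ne\emptyset$, then $a$ and $b$ are not both in $Y_\tau$.
\end{claim}

\begin{proof}
Let $\tau=\sigma^\frown(Q,i)$, and assume that $a,b\in Y_\tau$.

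Suppose first that the move to $\tau$ is a left move. Then $B_\sigma a=B_\tau a$ is finite. The edge had not settled at $\sigma$, so $A_\sigma b$ is infinite. By Claim \ref{box} we have $b\in A_\tau\alpha QB_\sigma a$. As $A_\tau$ fixes $b$, it follows that $\alpha^{-1}b\in QB_\sigma a$, contrary to \eqref{left}.

If the move is a right move, then $A_\sigma b$ is finite and $B_\sigma a$ is infinite. We have $b\in A_\sigma Q\beta B_\tau a$, and $B_\tau$ fixes $a$. So $\beta a\in Q^{-1}A_\sigma b$, contrary to \eqref{right}.
\end{proof}

\medskip\noindent\emph{No solutions.}
Let $y_i$, $K_i$ and $e_i$ be as in Definition \ref{def}, and assume that $e_1^{-1}e_2=e_4^{-1}e_3$. Choose $k$ such that the four branches have distinct nodes of length $k$. Let $\rho$ be a node on the first branch that comes after all four of these nodes in $\prec$. Put
\[
z=z_\rho,\qquad p=e_1z,\qquad z'=e_2^{-1}p,\qquad p'=e_3z' .
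\]
The equation gives $e_4z=e_3e_2^{-1}e_1z=p'$. So we have a closed walk of length $4$ through $z$, made of the edges
\[
(z,p)\text{ of }e_1,\qquad (z',p)\text{ of }e_2,\qquad (z',p')\text{ of }e_3,\qquad (z,p')\text{ of }e_4 .
\]
Let $\tau_i$ be the node of the $i$th branch at which the $i$th edge settles. Let $\tau=\tau_j$ be the $\prec$-last of these four nodes.

Since $B_\rho z$ is infinite, the first edge settles at a proper extension of $\rho$. Hence $\rho\prec\tau_1\preceq\tau$. In particular $\tau$ comes after the node of length $k$ on its own branch, so $|\tau|>k$. Thus $\tau$ lies on none of the other three branches, and $\tau_i\prec\tau$ for all $i\ne j$.

Consequently the three edges other than the $j$th belong to the graph used to define $Y_\tau$. They form a walk of length $3$ that visits all of $z,p,z',p'$. As $z=z_\rho$ and $\rho\prec\tau$, all four points are in $Y_\tau$. This contradicts Claim \ref{settle} for the $j$th edge.

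If $e_1=e_2$, run the same argument with the first two branches and the closed walk of length $2$ formed by the edges $(z,e_1z)$ of $e_1$ and $(z,e_2z)$ of $e_2$. This finishes the proof of the theorem.
\end{proof}

\subsection{Invariant metrics and quotients}

With an invariant metric one side suffices, and the construction is a variant of those in \cite{Sol} and \cite[Proposition 3.5]{EV}.

\begin{proposition}\label{tsi}
Every non-locally compact Polish group $G$ with a compatible two-sided invariant metric $d$ admits Sidon translations.
\end{proposition}

\begin{proof}
The metric $d$ is complete \cite[1.2.2]{BK}, so no ball is totally bounded. Choose positive numbers $\varepsilon_n$ and $\delta_n$ such that the ball $B(1,\varepsilon_n)$ cannot be covered by finitely many balls of radius $\delta_n$, and $\sum_{m>n}\varepsilon_m\le\delta_n/10$.

Take $\mathcal Q$, $T$ and $\prec$ as before, and put $g_\emptyset=1$. Let $\tau=\sigma^\frown(Q,i)$ have length $n+1$, and write $Q_\tau=Q$. Let $S$ be the union of the finite sets $g_\rho Q_\rho$ over all $\rho\prec\tau$ of length $n+1$. By invariance, the elements $\alpha$ with
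\[
d(\alpha g_\sigma Q,\,SS^{-1}S)<\delta_n
\]
lie in finitely many balls of radius $\delta_n$. Pick $\alpha\in B(1,\varepsilon_n)$ outside these balls, and put $g_\tau=\alpha g_\sigma$.

The branch of $(K,y)$ extends its node of length $n$ by $(Q,y(n))$, where $Q$ is the first member of $\mathcal Q$ with $K\su Q\,B(1,\delta_n/10)$. Let $g(K,y)$ be the limit of $g_\tau$ along the branch, and let $h(K,y)=1$. These maps are Borel. If $\tau$ is the node of length $n+1$ on the branch, then every point of $g(K,y)K$ is within $\delta_n/5$ of $g_\tau Q_\tau$.

Suppose that one of the two forbidden equations holds. Take $n$ such that the branches involved have distinct nodes of length $n+1$, and let $\tau$ be the $\prec$-last of these nodes. The equation expresses the point belonging to $\tau$ as $e\,e'^{-1}e''$, where $e,e',e''$ belong to the other branches and need not be distinct. Hence $d(g_\tau Q_\tau,SS^{-1}S)\le4\delta_n/5$, which is impossible.
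\end{proof}

\begin{lemma}\label{lift}
Let $\pi\colon H\to P$ be a continuous surjective homomorphism of Polish groups. If $P$ admits Sidon translations, then so does $H$.
\end{lemma}

\begin{proof}
Let $s\colon P\to H$ be a Borel right inverse of $\pi$ \cite[12.17]{Kec}, and let $g,h$ be Sidon translations for $P$. Use the maps $s(g(\pi K,y))$ and $s(h(\pi K,y))$. Applying $\pi$ to a forbidden equation in $H$ would give one in $P$.
\end{proof}

\section{Assembling the examples}

\begin{theorem}\label{tech}
Suppose that an open subgroup $H$ of $G$ admits Sidon translations, and let $(\Gamma,\Lambda)$ be as in Section 2. Then some Sidon set $E\in\Gamma(G)$ is contained in no Haar null set of class $\Lambda$. Moreover, for each $1\le\xi<\om_1$ some Borel Sidon set is contained in no $\Sz_\xi$ Haar meager set.
\end{theorem}

\begin{proof}
Let $g,h$ be Sidon translations for $H$. Fix a Borel injection $c\colon\Pc(H)\times2^\om\to2^\om$, and define the Borel map $\Psi\colon\Pc(H)\times2^\om\times H\to G$ by
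\[
\Psi(\mu,x,f)=g\bigl(\supp\mu,c(\mu,x)\bigr)\cdot f\cdot h\bigl(\supp\mu,c(\mu,x)\bigr).
\]
If $\Lambda=\Pz_\xi$, choose $\Lambda'=\Pz_{\xi'}$ so that $\Psi$-preimages of $\Lambda$ sets are in $\Lambda'$. If $\Lambda=\mathbf\Delta^1_1$, let $\Lambda'=\Lambda$. Let $\varphi$ be given by Theorem \ref{thick} for the space $H$ and the pair $(\Gamma,\Lambda')$, and put
\[
E=\Psi(\graph(\varphi)).
\]

\medskip\noindent\emph{$E$ is a Sidon set in $\Gamma$.}
The graph of $\varphi$ lies in the Borel set
\[
D=\{(\mu,x,f):f\in\supp\mu\}.
\]
For fixed $(\mu,x)$ the map $\Psi$ is a two-sided translation. For different pairs $(\mu,x)$ the images of the sets $\supp\mu$ are disjoint, by Definition \ref{def}. So $\Psi$ is injective on $D$, and $E\in\Gamma$. Distinct points of $E$ come from distinct pairs $(\mu,x)$, hence from distinct values of $c$. By Definition \ref{def}, $E$ is Sidon.

\medskip\noindent\emph{$E$ has no hull in $\Lambda$.}
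Assume that $M\in\Lambda(G)$ is Haar null and contains $E$. A witness for $M$ gives positive measure to a compact subset of some coset of $H$. Restricting to this set, normalising and translating, we obtain a witness $\mu\in\Pc(H)$. The set
\[
S=\{(x,f)\in2^\om\times H:\Psi(\mu,x,f)\in M\}
\]
is in $\Lambda'$ and contains $\graph(\varphi_\mu)$. By Theorem \ref{thick}, $\mu(S_x)>0$ for some $x$. But $S_x$ is contained in a two-sided translate of $M$, so $\mu$ is not a witness.

\medskip\noindent\emph{The category version.}
Replace $\Pc(H)$ by $C(2^\om,H)$ and $\supp\mu$ by $w(2^\om)$. Apply Theorem \ref{thickcat} at a level $\xi'$ such that $\Psi$-preimages of $\Sz_\xi$ sets are $\Sz_{\xi'}$. As above, $E$ is a Borel Sidon set.

Suppose that a $\Sz_\xi$ set $M\supset E$ is Haar meager, as witnessed by $w$. After restricting $w$ to a suitable basic clopen set and translating, we may assume that $w\in C(2^\om,H)$. Define $S$ as before, with $w$ in place of $\mu$. Then $w^{-1}(S_x)$ is non-meager for some $x$, although $S_x$ lies in a two-sided translate of $M$. This is a contradiction.
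\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{translate} or Proposition \ref{tsi}, together with Lemma \ref{lift}, the given open subgroup admits Sidon translations. The sets provided by Theorem \ref{tech} are small in the required sense by Lemma \ref{sidon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a locally compact group the Haar null and the generalised Haar null sets are the sets of Haar measure zero \cite{Chr,Myc,EN}. So 1 implies 4, and by outer regularity it implies 2. Trivially 2 implies 3. If 1 fails, then 3 and 4 fail by Theorem \ref{general}.
\end{proof}

We turn to Theorem \ref{aron}. A Borel set $B\su X$ is \emph{Aronszajn null} if, for every sequence of non-zero vectors $v_n$ with dense span, $B$ is a union of Borel sets $B_n$ such that $B_n$ is null on each line parallel to $v_n$. By a theorem of Cs\"ornyei \cite{Cso}, these are also the Gaussian null sets. Here a single measure tests all possible hulls, so only one compact set has to be translated.

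\begin{proof}[Proof of Theorem \ref{aron}]
Fix non-zero vectors $v_n$ with dense span and $\sum\|v_n\|<\infty$. Let $\mu$ be the law of $\sum\zeta_nv_n$, where the $\zeta_n$ are independent and uniform on $[0,1]$. The set $K=\supp\mu$ is compact. By Fubini's theorem, every translate of an Aronszajn null Borel set is $\mu$-null.

Let $L$ be the linear span of $K$. Every finite-dimensional extension of $L$ is $\sigma$-compact, hence meager. By the Kuratowski--Ulam theorem, the triples in $X^3$ that are linearly dependent modulo $L$ form a meager set. The Kuratowski--Mycielski theorem \cite[19.1]{Kec} therefore gives a continuous injection $t\colon2^\om\to X$, any three distinct values of which are linearly independent modulo $L$.

The map $\Psi(x,f)=t(x)+f$ is continuous, and it is injective on $2^\om\times K$. Take $\varphi$ from Theorem \ref{thick} for the space $X$, and put $E=\Psi(\graph(\varphi_\mu))$. Then $E\in\Gamma$. Three collinear points of $E$ would yield a linear dependence modulo $L$ among three distinct values of $t$, so there are none.

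Finally, let $E\su M\in\Lambda$. The set $\Psi^{-1}(M)$ is in $\Lambda$ and contains $\graph(\varphi_\mu)$. Hence $\mu(M-t(x))>0$ for some $x$, and $M$ is not Aronszajn null.
\end{proof}

\section{Questions}\label{questions}

By Theorem \ref{tech} and Lemma \ref{sidon}, a positive answer to the next question would settle the problems of Mycielski and Fremlin in every Polish group.

\begin{question}
Does every non-locally compact Polish group have an open subgroup that admits Sidon translations?
\end{question}

In the proof of Theorem \ref{translate} the freedom left at each node is a subgroup, and Lemma \ref{neumann} lets a single move meet any finite number of requirements. For a metric ball this can fail. Consider the group of those permutations of $\om$ whose support $s$ satisfies $\sum_{n\in s}1/(n+1)<\infty$, with this sum as the norm. A small ball can send each sufficiently large $n$ to infinitely many places, yet none of its elements moves every point of a long enough interval.

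Our examples come with no bound on their Borel class. In $\mathbb Z^\om$ a difference of two $\Pz_\xi$ sets suffices for $\xi\ge2$ \cite{Nagy}.

\begin{question}
Is the same true in every non-locally compact closed subgroup of $S_\infty$?
\end{question}

\end{document}
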